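\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{fak}[theo]{Fact}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\1}{\mathbf{1}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\R{\mathbb{R}}
\def\ccF{\mathcal{F}}
\def\ccG{\mathcal{G}}
\def\ccH{\mathcal{H}}
\def\va{\varepsilon}

\begin{document}

\title{\bf Optimal small covers for positive canonical processes with arbitrary independent coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z$ be the supremum of a positive canonical process based on independent non-negative random variables, with no assumption on their laws. We prove that for every $L$ above a numerical constant, the event $\{Z\ge L\,\E Z\}$ can be covered by orthants of total probability arbitrarily close to, or below, $\ln\frac{L}{L-1}$. This bound is exact for every such $L$. It removes the distributional hypotheses from a theorem of Bednorz, Martynek and Meller and determines the best constant for all small costs. We also show that at every level $u$ the event $\{Z>(2+\va)u\}$ can be covered at cost $C(\va)\P(Z>u)$. The same method gives the comparison principle for generalized Orlicz balls with constant $2$.\\
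\textbf{\textit{Keywords:}} positive canonical processes, small covers, orthant order.\\
\textbf{\textit{AMS MSC 2020:}} 60G17, 60E15.
\end{abstract}

\section{Introduction}
Talagrand's majorizing measure theorem \cite{T87} shows that the supremum of a Gaussian process can always be bounded by a union bound. The event that it exceeds a large multiple of its mean lies in a union of half-spaces whose probabilities have a small sum. For many other canonical processes, chaining accounts for the part of the supremum that is controlled by cancellation, and what remains is a positive process \cite{BL,Tbook}. For positive processes Talagrand proposed to replace half-spaces by orthants \cite{T10}. Given independent $X_1,\ldots,X_d\ge0$ and $T\subset\R_+^d$, one looks for a family $\ccG\subset\R_+^d$ such that
\begin{equation}\label{eq:intro}
\Big\{x\in\R_+^d:\ \sup_{t\in T}\langle t,x\rangle\ge L\,\E\sup_{t\in T}\langle t,X\rangle\Big\}\subset\bigcup_{y\in\ccG}\{x:\ x\ge y\},
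\qquad \sum_{y\in\ccG}\P(X\ge y)\le\delta .
\end{equation}
He conjectured that for selectors, that is, i.i.d.\ Bernoulli variables, this is possible with $\delta=1/2$ and a numerical $L$. Park and Pham \cite{PP} proved the conjecture, and another proof was given in \cite{BMM1}.

Bednorz, Martynek and Meller \cite[Theorem 2.1]{BMM} obtained \eqref{eq:intro} for $X_i=f_i(Y_i)$. There the $Y_i$ are i.i.d.\ and satisfy a tail condition $\P(Y_i\ge s)\ge C\,\P(Y_i\ge2s)$ with $C>1$ for large $s$. The functions $f_i$ are strictly increasing and satisfy two growth conditions, and $L$ depends on the constants in all these assumptions. In the discrete version of their theorem, which includes selectors, the constant is $4\lceil12e/\delta\rceil$. They point out that their argument breaks down for arbitrary independent variables.

Later progress concerns Bernoulli measures. Pham \cite{Pham} showed that $L$ can be taken close to $1$ if the cost of the cover is computed at a lower density. Li \cite{Li} introduced signed kernels to solve the fractional form of Talagrand's discrete convexity problem. Fang and Wang \cite{FW} adapted these kernels to show that thinned spread measures are dominated by product measures. The preprints \cite{OA1,OA2} prove the discrete convexity conjecture itself, and the equivalence of fractional and ordinary covers up to a constant factor in the density.

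This paper has two aims. The first is to prove \eqref{eq:intro} for all independent non-negative variables, with the best constant. For small $\delta$ this constant is $1/(1-e^{-\delta})$. The second is to compare the cost of covers with the whole tail of the supremum, losing only a factor $2+\va$ in the level. A reduction to selectors that splits each variable into dyadic levels loses constant factors, so we work with the given laws directly. The kernel in Section \ref{sec:kernel} is a many-valued version of that of \cite{Li,FW}. The main new step in its construction is Lemma \ref{lem:alloc}, which shares the mass of a variable among all its thresholds without loss.

\medskip
\noindent\textbf{Organization of the paper.} The results are stated in Section \ref{sec:main}. Section \ref{sec:app} contains the examples showing their sharpness and the deduction of \eqref{eq:intro}. In Section \ref{sec:exact} we derive the exact bound from the tail bound. Section \ref{sec:tail} reduces the tail bound and the comparison principle to two discrete propositions, which are proved in Sections \ref{sec:kernel} and \ref{sec:round}. A glossary precedes the references.

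\medskip
\noindent\textbf{Notation.} We write $\R_+=[0,\infty)$ and $[d]=\{1,\ldots,d\}$. Inequalities and minima of vectors are taken coordinatewise. The indicator vector of $W\subset[d]$ is $\1_W$, and $\1=\1_{[d]}$, $e_i=\1_{\{i\}}$. The vector $x^W$ equals $x$ on $W$ and $0$ elsewhere. The support of $x$ is $I(x)$, and $|x|$ is its cardinality.

\section{Main results}\label{sec:main}
Throughout, $X=(X_1,\ldots,X_d)$ has independent non-negative coordinates, $T\subset\R_+^d$ is non-empty and bounded, and
\[
Z(x):=\sup_{t\in T}\langle t,x\rangle,\qquad \pi_i(v):=\P(X_i\ge v),\qquad \pi(y):=\P(X\ge y)=\prod_{i\in I(y)}\pi_i(y_i).
\]
The function $Z$ is non-decreasing, subadditive and positively homogeneous on $\R_+^d$.

\begin{defi}
A countable set $\ccG\subset\R_+^d$ is a cover of $\ccF\subset\R_+^d$ if for every $x\in\ccF$ there is $y\in\ccG$ with $y\le x$. Its cost is $\sum_{y\in\ccG}\pi(y)$. We denote by $\kappa(\ccF)$ the infimum of the costs of all covers of $\ccF$.
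\end{defi}
\noindent We abbreviate $\kappa(\{x\in\R_+^d:Z(x)\ge u\})$ to $\kappa(Z\ge u)$, and similarly for strict inequalities. As in \cite{BMM}, points outside the support of $X$ have to be covered too. Clearly $\P(Z(X)\ge u)\le\kappa(Z\ge u)\le1$. Our main result is the exact form of Markov's inequality for $\kappa$.

\begin{theo}\label{thm:exact}
There is a numerical constant $L_0$ such that for all $d$, $X$, $T$ and all $u>0$ with $u\ge L_0\,\E Z(X)$,
\begin{equation}\label{eq:exact}
\kappa(Z\ge u)\le-\ln\Big(1-\frac{\E Z(X)}{u}\Big).
\end{equation}
\end{theo}

\noindent The theorem of \cite{BMM} also requires the thresholds in the cover to be large. This is easy to add.

\begin{coro}\label{cor:source}
Let $0<\E Z(X)<\infty$, $a\in\R_+^d$, $\delta\in(0,1)$ and $L>\max\{L_0,(1-e^{-\delta})^{-1}\}$. Then the set $\{x: Z(x)\ge Z(a)+L\,\E Z(X)\}$ has a cover $\ccG$ of cost at most $\delta$ such that $y_i\ge a_i$ for all $y\in\ccG$ and $i\in I(y)$. If $a_i\le K\,\E X_i$ for all $i$, then $\ccG$ covers $\{x:Z(x)\ge(K+L)\E Z(X)\}$.
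\end{coro}

\noindent For $a=0$ this is \eqref{eq:intro}. It applies in particular to $X_i=f_i(Y_i)$, for any independent $Y_i$ and any measurable $f_i\ge0$. Theorem \ref{thm:exact} rests on the next result, which needs no integrability and holds at all levels.

\begin{theo}\label{thm:tail}
There is a numerical constant $C$ such that for all $d$, $X$, $T$, $\va\in(0,1]$ and $u>0$,
\[
\kappa\big(Z>(2+\va)u\big)\le C\va^{-18}\,\P(Z(X)>u).
\]
\end{theo}

\noindent Thus covers determine the law of the supremum up to numerical constants. For example, for all $p>0$,
\[
\E Z(X)^p\le\int_0^\infty pu^{p-1}\kappa(Z>u)\,du\le C\,3^p\,\E Z(X)^p .
\]
The proof also yields a comparison principle.

\begin{theo}\label{thm:comp}
If a random vector $Y$ in $\R_+^d$ satisfies $\P(Y\ge y)\le\P(X\ge y)$ for all $y\in\R_+^d$, then $\E Z(Y)\le2\,\E Z(X)$.
\end{theo}

\noindent Let $Y$ be uniform on a generalized Orlicz ball $\{x\in\R_+^d:\sum_if_i(x_i)\le1\}$, where the $f_i$ are convex, increasing and vanish at $0$. By \cite[Theorem 1.2]{PW}, $Y$ is negatively associated, so $\P(Y\ge y)\le\prod_i\P(Y_i\ge y_i)$. Hence the comparison principle of \cite{BMM} between $Y$ and its independent version holds with constant $2$.

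\begin{prop}\label{prop:sharp}
\begin{enumerate}
\item[(i)] For every $L\ge2$, the supremum of $\kappa(Z\ge L\,\E Z(X))$ over selector processes with $\E Z(X)>0$ is at least $\ln\frac L{L-1}$.
\item[(ii)] Inequality \eqref{eq:exact} can fail if we assume only $u>\E Z(X)$.
\item[(iii)] The factor $2+\va$ in Theorem \ref{thm:tail} cannot be replaced by a number below $e/(e-1)$, whatever the constant on the right. Neither can the factor $2$ in Theorem \ref{thm:comp}.
\end{enumerate}
\end{prop}

\begin{rema}
By (i) and Corollary \ref{cor:source}, for all $\delta$ below a numerical constant the infimum of the constants $L$ for which \eqref{eq:intro} always holds equals $(1-e^{-\delta})^{-1}$. Two questions remain open. Our $L_0$ is large, and we do not know whether this formula is still valid at $\delta=1/2$. We also do not know the best factor in Theorems \ref{thm:tail} and \ref{thm:comp}, which lies between $e/(e-1)$ and $2$.
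\end{rema}

\section{Application and examples}\label{sec:app}
\begin{proof}[Proof of Corollary \ref{cor:source}]
Put $\hat x_i=x_i\1_{\{x_i\ge a_i\}}$ and $u=L\,\E Z(X)$. Since $\hat X\le X$, Theorem \ref{thm:exact} applied to $\hat X$ gives a cover $\ccG_0$ of $\{Z\ge u\}$ with $\sum_{y\in\ccG_0}\P(\hat X\ge y)\le\delta$. For $y\in\ccG_0$ let $y'$ equal $\max(y_i,a_i)$ on $I(y)$ and $0$ elsewhere. Then $\hat x\ge y$ if and only if $x\ge y'$. Since $Z(x)\le Z(a)+Z(\hat x)$, the vectors $y'$ form the required cover. The last assertion follows from $Z(\E X)\le\E Z(X)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
In all three examples the $X_i$ are Bernoulli variables with mean $p$.

(i) Let $Z(x)=\max_ix_i$ and choose $p$ so that $\E Z(X)=1-(1-p)^d=1/L$. Every cover of $\{e_1,\ldots,e_d\}\subset\{Z\ge1\}$ costs at least $\min(1,dp)$, and $dp\to\ln\frac L{L-1}<1$ as $d\to\infty$.

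(ii) Let $Z(x)$ be the sum of the two largest coordinates, $p=3/(2d)$ and $u=2$. As $d\to\infty$, the right-hand side of \eqref{eq:exact} tends to $\frac32-\ln\frac74<0.95$. Take a cover of the vectors $e_i+e_j$ which does not contain $0$. Let $k$ be the number of $e_i$ that it covers, and put $a=kp$. Each pair of the other indices needs its own element. So the cost is at least $a+\frac12(\frac32-a)^2-o(1)\ge1-o(1)$.

(iii) Split $d=mn$ coordinates into $m$ groups of size $n$. Let $p=1/n$, and let $Z$ be the sum of the maxima over the groups. Let $Y$ be the indicator of a set formed by choosing one element from each group, uniformly and independently. Then $Z(Y)=m$ and $\P(Y\ge y)\le\pi(y)$ for all $y$, so $\kappa(Z\ge m)=1$. On the other hand, $Z(X)/m\to1-1/e$ in probability and in mean as $m,n\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}
In this section we assume Theorem \ref{thm:tail}, and $C_1$ denotes its constant for $\va=1$. The functional $\kappa$ is monotone and subadditive. We need two more of its properties.

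\begin{fak}\label{fak:prod}
Suppose that every $x\in\ccF$ satisfies $x\ge x'+x''$ for some $x'\in\ccF'$ and $x''\in\ccF''$ with disjoint supports. Then $\kappa(\ccF)\le\kappa(\ccF')\kappa(\ccF'')$.
\end{fak}
\begin{proof}
Given covers $\ccG'$ and $\ccG''$, take all sums $y'+y''$ of their elements with disjoint supports. By independence $\pi(y'+y'')=\pi(y')\pi(y'')$.
\end{proof}

\begin{fak}\label{fak:shift}
Let $a,b\in\R_+^d$ and $Z(a)<u$. Then
\[
\kappa\big(\{x\le b:\ Z(a+x)>u\}\big)\le C_1\P\big(Z(a+3(X\wedge b))>u\big).
\]
\end{fak}
\begin{proof}
Apply Theorem \ref{thm:tail} at level $1/3$ to the vector $X\wedge b$ and the index set $\{t/(u-\langle t,a\rangle):t\in T\}$. Only elements $y\le b$ are needed in the cover, and for these $\P(X\wedge b\ge y)=\pi(y)$.
\end{proof}

We shall find a numerical $\delta_0>0$ such that, for $0<\delta\le\delta_0$,
\begin{equation}\label{eq:goal}
\kappa(Z>1)\ge\delta\quad\Longrightarrow\quad\E Z(X)\ge\theta:=1-e^{-\delta}.
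\end{equation}
This gives the theorem with any $L_0>(1-e^{-\delta_0})^{-1}$. Indeed, let $\delta\le\delta_0$ exceed the right-hand side of \eqref{eq:exact}. Then $\E Z(X)/u'<1-e^{-\delta}$ for some $u'<u$, and \eqref{eq:goal} for $T/u'$ gives $\kappa(Z\ge u)\le\kappa(Z>u')<\delta$.

To prove \eqref{eq:goal} we show that a counterexample would be close to the example in Proposition \ref{prop:sharp}(i), and then construct a cheaper cover. Deleting irrelevant coordinates and rescaling the others, we may assume that $Z(e_i)=1$ for all $i$. Fix a numerical $\eta\in(0,1/100]$ with
\begin{equation}\label{eq:eta}
128C_1\eta\le\sqrt\eta/8,\qquad\text{and put}\quad\gamma:=4\eta,\quad\beta:=\eta/24 .
\end{equation}
Constants in $O(\cdot)$ are numerical (they may depend on $\eta$), and $\delta_0$ is chosen last. Let $\bar X=X\wedge\1$ and $M=\max_i\bar X_i$, so that $M\le Z(\bar X)$. For $v\in(0,1]$ put
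\[
F(v):=\P(M\ge v),\qquad N(v):=\sum_i\pi_i(v).
\]
By independence $F\ge1-e^{-N}$. Define
\[
\Gamma:=\E\big(Z(\bar X)-M\big),\qquad D:=\int_0^1(\theta-F)_+\,dv,\qquad D':=\int_0^1(F-\theta)_+\,dv .
\]
Suppose that $\kappa(Z>1)\ge\delta$ and $\E Z(X)<\theta$. Since $\E Z(\bar X)=\theta+\Gamma+D'-D$, we get
\begin{equation}\label{eq:contra}
\Gamma+D'<D\le\delta .
\end{equation}

\medskip\noindent\emph{Step 1: $\bar X$ is close to an indicator vector.}
As $F$ is non-increasing, $-D/(1-v)\le F(v)-\theta\le D'/v$ for $0<v<1$. Therefore $F(\beta)=O(\delta)$, and we may assume $F(\beta)\le1/2$. Using $N\le-\ln(1-F)$, we obtain
\begin{equation}\label{eq:flat}
N(\beta)=O(\delta),\qquad N(\gamma)-\delta\le2D'/\gamma,\qquad\int_0^1|F(v)-F(\beta)|\,dv=O(D).
\end{equation}
Let $B=\{i:X_i\ge\beta\}$ and $X'=X^{B^c}$. The vector $X'$ is stochastically dominated by $X$ conditioned on $\{M<\beta\}$, as one sees coordinate by coordinate. Hence
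\begin{equation}\label{eq:small}
\E Z(X')\le2\,\E Z(\bar X)\1_{\{M<\beta\}}\le2\Gamma+2\int_0^\beta(F(v)-F(\beta))\,dv=O(D).
\end{equation}
For $v>\beta$, the disjoint events $\{B=\{i\},\,X_i<v\}$ show that $\sum_i\P(\beta\le X_i<v)\le2(F(\beta)-F(v))$. Integrating over $v\in(\beta,1)$ gives
\begin{equation}\label{eq:big}
\sum_i\E(1-\bar X_i)\1_{\{i\in B\}}=O(D).
\end{equation}
For $W\subset[d]$ put
\[
p_W:=\pi(\beta\1_W),\qquad z_W:=Z(\1_W),\qquad\Delta_W:=(z_W-1)_+,\qquad\Sigma:=\sum_Wp_W\Delta_W .
\]
Since $\Delta_W=0$ for $|W|\le1$, subadditivity gives
\[
\Delta_B\le Z(\bar X)-M+\1_{\{|B|\ge2\}}\sum_{i\in B}(1-\bar X_i).
\]
By \eqref{eq:big} and independence, $\E\Delta_B\le\Gamma+O(\delta D)$. Moreover $\P(B=W)\ge(1-F(\beta))p_W$. Thus
\begin{equation}\label{eq:Sigma}
\Sigma\le\Gamma+O(\delta D),\qquad\sum_{W\ne\emptyset}p_W\le e^{N(\beta)}-1=O(\delta).
\end{equation}
Let $r\in\{\beta,\gamma\}$. From $X\wedge r\1\le r\1_B+X'$ we get $Z(X\wedge r\1)\le r+r\Delta_B+Z(X')$. Markov's inequality and Fact \ref{fak:shift} yield
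\begin{equation}\label{eq:cube}
\P\big(Z(X\wedge r\1)>2r\big)=O(D),\qquad\kappa\big(\{x\le r\1:Z(x)>6r\}\big)=O(D).
\end{equation}
If $x\le r\1$ and $\langle t,x\rangle>1$ with $t\in T$, then all terms $t_ix_i$ are at most $r<1/13$. So they can be split into two groups, each with sum above $6r$. By Fact \ref{fak:prod},
\begin{equation}\label{eq:empty}
\kappa\big(\{x\le r\1:Z(x)>1\}\big)=O(D^2)=O(\delta D).
\end{equation}
For $W\neq\emptyset$ we have $z_W\ge1$, and we write $s_W:=1-1/z_W$.

\medskip\noindent\emph{Step 2: thresholds $v\le1-\eta$.}
Let $Z(x)>1$. The points with $\max_ix_i\ge v$ are covered at cost $N(v)$. For any other point let $W=\{i:x_i\ge\beta\}$. The case $W=\emptyset$ is handled by \eqref{eq:empty}. Otherwise $x\ge\beta\1_W+x^{W^c}$, and either $vz_W>1-\eta/4$ or $Z(x^{W^c})>\eta/4=6\beta$. By Fact \ref{fak:prod}, \eqref{eq:Sigma} and \eqref{eq:cube}, the second alternative costs $O(\delta D)$ in total. Hence
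\[
\delta\le N(v)+\sum_{W\ne\emptyset}p_W\1_{\{v>1-s_W-\eta/4\}}+O(\delta D),
\]
and so
\begin{equation}\label{eq:low}
\int_0^{1-\eta}(\delta-N(v))_+\,dv\le\sum_{W\ne\emptyset}p_W(s_W-3\eta/4)_++O(\delta D).
\end{equation}

\medskip\noindent\emph{Step 3: thresholds $v\in(1-\eta,1)$.}
Here we gain by lowering the threshold on a random half of the coordinates. Let $R\subset[d]$, and put into the cover $ve_i$ for $i\in R$ and $\gamma e_i$ for $i\notin R$. If $Z(x)>1$ and $x$ is not yet covered, then $W=\{i:x_i\ge\gamma\}$ is contained in $R$, and $x^{W^c}$ belongs to
\[
\ccF_{W,v}:=\{x'\le\gamma\1_{W^c}:\ Z(v\1_W+x')>1\}.
\]
We use \eqref{eq:empty} for $W=\emptyset$. For the other $W$ we use Fact \ref{fak:prod} and $\pi(\gamma\1_W)\le p_W$. Averaging over a uniformly random $R$ gives
\[
\delta\le\tfrac12N(v)+\tfrac12N(\gamma)+\sum_{W\ne\emptyset}2^{-|W|}p_W\kappa(\ccF_{W,v})+O(\delta D).
\]
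By \eqref{eq:flat} and $\gamma=4\eta$,
\begin{equation}\label{eq:high0}
\int_{1-\eta}^1(\delta-N(v))_+\,dv\le\frac{D'}2+\sum_{W\ne\emptyset}2^{1-|W|}p_W\int_{1-\eta}^1\kappa(\ccF_{W,v})\,dv+O(\delta D).
\end{equation}

Fix $W\ne\emptyset$. Put $v_0=1/z_W$, $Y=X\wedge\gamma\1_{W^c}$ and $\psi(v)=Z(v\1_W+3Y)$. For $v\ge v_0$ we use $\kappa\le1$. For $1-\eta<v<v_0$, Fact \ref{fak:shift} gives $\kappa(\ccF_{W,v})\le C_1\P(\psi(v)>1)$. By \eqref{eq:cube}, $\psi(0)\le6\gamma\le1/2$ outside an event of probability $O(D)$. If $\psi(0)\le1/2$ and $\psi(v)>1$, then the convex function $\psi$ has slope at least $1/2$ to the right of $v$. Since $3/4\le v_0\le1$, in that case
\[
v_0-v\le2(\psi(v_0)-1)=2v_0\big(Z(\1_W+3Y/v_0)-z_W\big)\le2\big(Z(\1_W+4Y)-z_W\big).
\]
By Fubini's theorem,
\begin{equation}\label{eq:link}
\int_{1-\eta}^1\kappa(\ccF_{W,v})\,dv\le\min(\eta,s_W)+2C_1\big(\E Z(\1_W+4Y)-z_W\big)+O(D).
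\end{equation}
Now $4Y\le4\gamma\1_{B\setminus W}+4X'$. Given $B$, the vector $4\gamma\1_{B\setminus W}$ is the mean of the indicator of a random set which keeps each element of $B\setminus W$ independently with probability $4\gamma$. This set equals a given $J$ with (unconditional) probability at most $(4\gamma)^{|J|}p_J$. Jensen's inequality, \eqref{eq:small} and $z_W\ge1$ give
\[
\E Z(\1_W+4Y)-z_W\le\sum_{\emptyset\ne J\subset W^c}(4\gamma)^{|J|}p_J\Delta_{W\cup J}+O(D).
\]
Grouping the terms by $W\cup J$, we find
\[
\sum_W\sum_{\emptyset\ne J\subset W^c}2^{-|W|}(4\gamma)^{|J|}p_{W\cup J}\Delta_{W\cup J}
\le\Sigma\,\max_{k\ge1}\big((\tfrac12+4\gamma)^k-2^{-k}\big)\le8\gamma\Sigma,
\]
because $k(3/4)^{k-1}\le2$. Insert these bounds into \eqref{eq:high0}. By \eqref{eq:Sigma} the terms $O(D)$ sum to $O(\delta D)$. Since $s_W=0$ for $|W|=1$, we get
\begin{equation}\label{eq:high}
\int_{1-\eta}^1(\delta-N(v))_+\,dv\le\frac{D'}2+\frac12\sum_{W\ne\emptyset}p_W\min(\eta,s_W)+128C_1\eta\Sigma+O(\delta D).
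\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
For $0\le s<1$,
\[
(s-3\eta/4)_++\tfrac12\min(\eta,s)\le s-\tfrac14\min(\eta,s)\le\Big(1-\frac{\sqrt\eta}4\Big)\frac s{1-s}.
\]
For the last inequality use $\min(\eta,s)\ge\sqrt\eta\,s$ when $s\le\sqrt\eta$, and $1-s\le1-\sqrt\eta$ otherwise. Note that $s_W/(1-s_W)=\Delta_W$ and $\theta-F\le e^{-N}-e^{-\delta}\le(\delta-N)_+$. Adding \eqref{eq:low} and \eqref{eq:high}, and then using \eqref{eq:eta}, \eqref{eq:Sigma} and \eqref{eq:contra}, we obtain
\[
D\le\Big(1-\frac{\sqrt\eta}8\Big)\Sigma+\frac{D'}2+O(\delta D)\le\Big(1-\frac{\sqrt\eta}8+O(\delta)\Big)D .
\]
Since $D>0$, this is impossible when $\delta_0$ is small enough. This proves \eqref{eq:goal}.\qed

\section{Proofs of Theorems \ref{thm:tail} and \ref{thm:comp}}\label{sec:tail}
By the \emph{discrete setting} we mean the following. Each $X_i$ takes values in a finite set $V_i\subset\R_+$ with $0\in V_i$ and $\P(X_i=\max V_i)>0$. We put $V=V_1\times\cdots\times V_d$, so that $\pi>0$ on $V$. For a weight $w:V\to\R_+$ let
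\[
Q_w(x):=\sum_{y\le x}w(y),\qquad c(w):=\sum_{y\in V}w(y)\pi(y)=\E Q_w(X).
\]
The first proposition produces a weight whose cost is at most the tail probability.

\begin{prop}\label{prop:kernel}
In the discrete setting let $\va\in(0,1)$ and $A=2/\va^2$. To every $x\in V$ one can attach independent random elements $S_1,\ldots,S_d$ and bounded variables $\xi_i=\xi_i(S_i)\ge0$ such that
\begin{equation}\label{eq:mean}
\E\min(\xi_i,Ax_i)\ge(1-\va)^2x_i/2,\qquad i\in[d],
\end{equation}
and the following holds. For every $u>0$ there is a weight $w$ with $c(w)\le\P(Z(X)>u)$ such that for every $x\in V$ some bounded variable $\varphi=\varphi(S_1,\ldots,S_d)$ satisfies
\begin{equation}\label{eq:phi}
\varphi=1\ \text{ on }\{Z(\xi)>u\},\qquad\E\big(\E[\varphi\mid S_i,\,i\in J]\big)^2=Q_w(x^J)\ \text{ for all }J\subset[d].
\end{equation}
The same statement is true with \eqref{eq:mean} replaced by $\E\xi_i=x_i/2$.
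\end{prop}

\noindent The second turns a weight into a cover, for vectors with small support.

\begin{prop}\label{prop:round}
In the discrete setting, for every weight $w$ and every integer $n\ge2$,
\[
\kappa\big(\{x\in V:\ |x|\le n,\ Q_w(x)\ge1\}\big)\le25n^2c(w).
\]
\end{prop}

\noindent To absorb the factor $n^2$ we show that every point with large $Z$ has a restriction to some $n$ coordinates on which $Q_w$ is at least a constant times $n^{8/3}$.

\begin{proof}[Proof of Theorem \ref{thm:tail}]
We first prove that in the discrete setting, for $0<\va\le1/30$,
\begin{equation}\label{eq:disc}
\kappa\big(\{x\in V:\ (\tfrac12-3\va)Z(x)>u\}\big)\le C'\va^{-18}\,\P(Z(X)>u)
\end{equation}
with a numerical $C'$. Take $A$ and $w$ from Proposition \ref{prop:kernel}, and for $k\ge0$ put
\[
\rho:=\va/A,\qquad n_k:=8^k\lceil16A^2/\va^2\rceil,\qquad\theta_k:=256^k(\rho/4)^2 .
\]
Let $x$ belong to the set in \eqref{eq:disc}. Choose $t\in T$ such that $\Lambda=\langle t,x\rangle$ satisfies $(\frac12-3\va)\Lambda>u$. Order the coordinates so that $b_i=t_ix_i$ is non-increasing. Let $J_k$ consist of the first $\min(n_k,d)$ of them, and let $J_{-1}=\emptyset$. The variables $\zeta_i=t_i\min(\xi_i,Ax_i)$ are independent and lie in $[0,Ab_i]$. Consider the independent events
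\[
\Omega_k:=\Big\{\sum_{i\in J_k\setminus J_{k-1}}(\zeta_i-\E\zeta_i)\ge-\va2^{-k}\Lambda\Big\},\qquad k\ge0 .
\]
A variable with values in $[0,A\Lambda]$ is at least its mean minus $\va\Lambda$ with probability at least $\va/A$. So $\P(\Omega_0)\ge\rho$. For $k\ge1$ and $i\notin J_{k-1}$ we have $b_i\le\Lambda/n_{k-1}$, whence $\sum_{i\notin J_{k-1}}b_i^2\le\Lambda^2/n_{k-1}$. Hoeffding's inequality gives
\[
\P(\Omega_k^c)\le\exp\big(-2\va^24^{-k}n_{k-1}/A^2\big)\le\exp(-4\cdot2^k)\le2^{-10k}.
\]
Hence $\Omega=\bigcap_k\Omega_k$ has probability greater than $\rho/2$. On $\Omega$, by \eqref{eq:mean},
\[
Z(\xi)\ge\sum_i\zeta_i\ge\big(\tfrac12(1-\va)^2-2\va\big)\Lambda>u,
\]
so $\varphi=1$ there. Write $\1_\Omega=\1_{\Omega_0}-\sum_{k\ge1}\1_{\Omega_0\cap\cdots\cap\Omega_{k-1}\cap\Omega_k^c}$. The term with index $k$ depends only on $(S_i)_{i\in J_k}$. By \eqref{eq:phi} and the Cauchy--Schwarz inequality,
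\[
\frac\rho2<\E\varphi\1_\Omega\le\sum_{k\ge0}32^{-k}\sqrt{Q_w(x^{J_k})}.
\]
Since $\sum_k32^{-k}\sqrt{\theta_k}=\rho/2$, we have $Q_w(x^{J_k})\ge\theta_k$ for some $k$. Thus $x$ dominates an element of one of the sets $\{y\in V:|y|\le n_k,\ Q_w(y)\ge\theta_k\}$, which do not depend on $x$. By Proposition \ref{prop:round}, their values of $\kappa$ sum to at most
\[
25\,c(w)\sum_{k\ge0}n_k^2/\theta_k\le600\,n_0^2\rho^{-2}c(w)\le C'\va^{-18}c(w).
\]
This proves \eqref{eq:disc}.

Now let $X$ be arbitrary and $\va\in(0,1]$. Define $g_m(x)_i=2^{-m}\lfloor2^m\min(x_i,m)\rfloor$. Let $V_i$ consist of the multiples of $2^{-m}$ between $0$ and the essential supremum of $g_m(X)_i$. Then $g_m(X)$ is in the discrete setting, and $\P(g_m(X)\ge y)=\pi(y)$ for all $y$ in the range of $g_m$. Take $m$ with $2^{-m}Z(\1)\le\va u/2$. If $Z(x)>(2+\va)u$, then one of the following holds:
\begin{itemize}
\item $x_i\ge m$ for some $i$;
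\item $g_m(x)\notin V$, so that $\pi(g_m(x))=0$;
\item $g_m(x)\in V$ and $Z(g_m(x))>(2+\va/2)u$.
\end{itemize}
Since $(\frac12-\frac\va{10})(2+\frac\va2)\ge1$, the last case is handled by \eqref{eq:disc} with $\va/30$ in place of $\va$. As $g_m(X)\le X$,
\[
\kappa\big(Z>(2+\va)u\big)\le\sum_i\pi_i(m)+C'(30/\va)^{18}\,\P(Z(X)>u).
\]
It remains to let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
The pair $g_m(Y)$, $g_m(X)$ also satisfies the hypothesis, and $g_m(Y)\in V$ almost surely. By monotone convergence we may therefore work in the discrete setting with $Y\in V$. Given $Y=x$, generate $\xi$ as in the last assertion of Proposition \ref{prop:kernel}. By \eqref{eq:phi} with $J=[d]$, for every $u>0$,
\[
\P(Z(\xi)>u)\le\E Q_w(Y)=\sum_yw(y)\P(Y\ge y)\le c(w)\le\P(Z(X)>u).
\]
Since $\E[\xi\mid Y]=Y/2$, Jensen's inequality gives $\frac12\E Z(Y)\le\E Z(\xi)\le\E Z(X)$.
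\end{proof}

\section{Proof of Proposition \ref{prop:kernel}}\label{sec:kernel}
We begin in dimension one. For a bounded measurable $h:(0,1]\to\R_+$ let $H(s)=\int_0^sh$. Let $\lambda_h$ be the probability measure on $(0,1]\cup\{\ast\}$ with density $h/(1+H)^2$ on $(0,1]$ and mass $1/(1+H(1))$ at an extra point $\ast$. Thus
\begin{equation}\label{eq:cdf}
\lambda_h((0,s])=\frac{H(s)}{1+H(s)}.
\end{equation}
For a bounded measurable $f$ on $(0,1]$ with mean $\bar f=\int_0^1f$ define
\[
\mathsf K_hf(s):=(1+H(s))f(s)-\int_0^sfh,\qquad\mathsf K_hf(\ast):=(1+H(1))\bar f-\int_0^1fh .
\]
So $\mathsf K_hf(s)$ is the integral of $f$ against a signed measure of total mass one on $(0,s]$. The same holds for $\mathsf K_hf(\ast)$, with $(0,1]$ in place of $(0,s]$. These operators extend the two-point kernel of \cite{FW}.

\begin{lema}\label{lem:iso}
If $\bar f=0$, then $\int\mathsf K_hf\,d\lambda_h=0$ and $\int(\mathsf K_hf)^2\,d\lambda_h=\int_0^1f^2h$.
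\end{lema}
\begin{proof}
Let $\Phi(s)=\int_0^sfh$. Almost everywhere on $(0,1]$,
\[
\frac{h\,\mathsf K_hf}{(1+H)^2}=\Big(\frac\Phi{1+H}\Big)',\qquad\frac{h\,(\mathsf K_hf)^2}{(1+H)^2}=f^2h-\Big(\frac{\Phi^2}{1+H}\Big)'.
\]
Since $\mathsf K_hf(\ast)=-\Phi(1)$, in both integrals the atom at $\ast$ cancels the boundary term.
\end{proof}

In the next lemma $X$ is a single non-negative variable with finitely many values. Its largest value is $a$, and $\pi(v)=\P(X\ge v)$. Let $q(s)=\max\{v:\pi(v)\ge s\}$ for $s\in(0,1]$, and $q(\ast)=0$. On $(0,1]$ the function $q$ is non-increasing, and under Lebesgue measure it has the law of $X$. An \emph{allocation} is a family $(h_v)_{0\le v\le a}$ of bounded measurable functions on $(0,1]$ such that
\[
h_0=0,\qquad h_v\le h_{v'}\ \text{ for }v\le v',\qquad\E h_X(s)\le1\ \text{ for all }s .
\]

\begin{lema}\label{lem:alloc}
\begin{enumerate}
\item[(a)] There is an allocation $(g_v)$ with $\int q\,d\lambda_{g_v}=v/2$ for all $v$.
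\item[(b)] For $\va\in(0,1)$ and $A=2/\va^2$ there is an allocation $(h_v)$ with $\int\min(q,Av)\,d\lambda_{h_v}\ge(1-\va)^2v/2$ for all $v$.
\end{enumerate}
\end{lema}
\begin{proof}
We may assume $a>0$. Put $G(v)=\P(X>v)$.

(a) We serve the thresholds $v$ in increasing order, always spending the lowest positive values of $X$ that are still available. At time $\theta\ge0$, let $\sigma(\theta)$ be the unspent mass, $z(\theta)$ the value being spent and $y(\theta)$ the threshold reached. They are defined by
\[
\sigma(0)=G(0),\qquad\sigma'=-G(y),\qquad z=q(\sigma),\qquad y(\theta)=2\int_0^\theta\frac{z(r)}{(1+\theta-r)^2}\,dr ,
\]
as long as $y<a$ and $\sigma>0$. The solution is constructed successively on finitely many intervals on which $z$ and $G(y)$ are constant. The function $z$ is positive, non-decreasing and right-continuous. Let $\ell(v)$ be the length of $\{r\le\theta:z(r)>v\}$. Then $y=2\int_0^z\frac{\ell(v)}{1+\ell(v)}\,dv<2z$. Where $z$ is constant, the Cauchy--Schwarz inequality gives
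\begin{equation}\label{eq:speed}
y'=2\int_0^z\frac{dv}{(1+\ell(v))^2}\ge\frac2z\Big(z-\frac y2\Big)^2=\frac1{k_z(y)},\qquad k_z(v):=\frac{2z}{(2z-v)^2}.
\end{equation}
In particular $y$ is continuous and strictly increasing. Since $\sigma'\le-\pi(a)$, the construction stops in finite time. We must show that the mass does not run out before $y$ reaches $a$. We claim that
\begin{equation}\label{eq:inv}
\sigma\ge\int_y^zG(v)k_z(v)\,dv\qquad\text{whenever }y<z .
\end{equation}
As $\int_0^zk_z=1$, an equivalent form is
\begin{equation}\label{eq:inv2}
\int_y^z(G-\sigma)k_z\le\sigma\int_0^yk_z .
\end{equation}
Note that $G\ge\pi(z)\ge\sigma$ on $[0,z)$.

The claim holds at time $0$ because $G\le G(0)$. While $z$ is constant and $y<z$, the difference of the two sides of \eqref{eq:inv} has derivative $G(y)(k_z(y)y'-1)$, which is non-negative by \eqref{eq:speed}. If $y\ge z$, this remains so until $z$ jumps. Suppose now that $z$ jumps to the next value $\tilde z$ of $X$. At that moment $G=\sigma$ on $[z,\tilde z)$. If $z\le y<\tilde z$, the left-hand side of \eqref{eq:inv2} for $\tilde z$ vanishes. If $y<z$, we use that
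\[
R(v):=\frac{k_{\tilde z}(v)}{k_z(v)}=\frac{\tilde z}z\Big(\frac{2z-v}{2\tilde z-v}\Big)^2
\]
decreases on $[0,z]$. This gives
\[
\int_y^{\tilde z}(G-\sigma)k_{\tilde z}\le R(y)\int_y^z(G-\sigma)k_z\le R(y)\,\sigma\int_0^yk_z\le\sigma\int_0^yk_{\tilde z},
\]
and the claim follows. Once $\sigma\le\pi(a)$ we have $z=a$, and \eqref{eq:inv} gives $\sigma\ge\pi(a)\int_y^ak_a$. So the construction stops with $y=a$.

Let $\theta_v$ be the time at which $y=v$. Put $g_v(\sigma(r))=1/G(y(r))$ for $0\le r<\theta_v$, and $g_v=0$ elsewhere. Then $\E g_X(\sigma(r))=\P(X>y(r))/G(y(r))=1$, so $(g_v)$ is an allocation. The substitution $s=\sigma(r)$ turns the measure $g_v(s)\,ds$ into Lebesgue measure on $[0,\theta_v)$. Hence $\int_0^{\sigma(r)}g_v=\theta_v-r$, and
\[
\int q\,d\lambda_{g_v}=\int_0^{\theta_v}\frac{z(r)}{(1+\theta_v-r)^2}\,dr=\frac v2 .
\]

(b) Put $h_0=0$ and, for $v>0$,
\[
h_v(s):=(1-\va)g_{(1-\va)v}(s)+\frac{\va^2}{2s}\1_{\{s\ge\va\pi(v)/2\}}.
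\]
This is an allocation, since $\P(\pi(X)\le2s/\va)\le2s/\va$. Fix $v>0$, and consider the values of $\sigma$ and $z$ at the time when $y=(1-\va)v$. We check that $\sigma\ge\va\pi(v)$. If $z<v$, then even $\sigma>\pi(v)$. If $z\ge v$, then \eqref{eq:inv2} and the fact that $k_z$ increases give
\[
(v-y)(\pi(v)-\sigma)\le\int_y^z(G-\sigma)\le\sigma y,
\]
which is the required bound.

Suppose first that $z\le Av$. Then $q\le Av$ almost surely under $\lambda_{g_y}$. By \eqref{eq:cdf}, $\lambda_{h_v}((0,s])\ge(1-\va)\lambda_{g_y}((0,s])$ for all $s$. Since $q$ is non-increasing and $q(\ast)=0$, we get $\int\min(q,Av)\,d\lambda_{h_v}\ge(1-\va)y/2$, as needed.

Suppose now that $z>Av$. Then $q>Av$ on $(0,\va\pi(v)]\subset(0,\sigma]$. The integral of $h_v$ over this interval is at least $\frac12\va^2\ln2\ge\va^2/3$. By \eqref{eq:cdf} the interval has $\lambda_{h_v}$-measure at least $\va^2/4$, so $\int\min(q,Av)\,d\lambda_{h_v}\ge v/2$.
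\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kernel}]
For each $i$ take the function $q_i$ and the allocation $(h_{i,v})$ from Lemma \ref{lem:alloc}(b) for $X_i$. For the last assertion use part (a) instead. Given $x\in V$, let the $S_i$ be independent with laws $\lambda_{h_{i,x_i}}$, and put $\xi_i=q_i(S_i)$. The assertions on the means follow from the lemma.

Fix $u$, and define on $(0,1]^d$ the step function $f(s)=\1_{\{Z(q_1(s_1),\ldots,q_d(s_d))>u\}}$. Let $f=\sum_{I\subset[d]}f_I$ be its Hoeffding decomposition under Lebesgue measure. Thus $f_I$ depends only on $(s_i)_{i\in I}$, has mean zero in each of these variables, and
\[
\sum_I\int f_I^2=\int f^2=\P(Z(X)>u).
\]
For $v\in V_i\setminus\{0\}$ let $v^-$ be its predecessor in $V_i$. Define the weight
\[
w(y):=\int f_{I(y)}^2\prod_{i\in I(y)}\big(h_{i,y_i}-h_{i,y_i^-}\big)(s_i)\,ds\ \ge0 .
\]
Telescoping gives
\begin{equation}\label{eq:Q}
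Q_w(x)=\sum_{I\subset[d]}\int f_I^2\prod_{i\in I}h_{i,x_i}(s_i)\,ds .
\end{equation}
By independence and $\E h_{i,X_i}\le1$, we get $c(w)=\E Q_w(X)\le\P(Z(X)>u)$.

Given $x$, let $\mathsf K$ be the tensor product of the operators $\mathsf K_{h_{i,x_i}}$, and put $\varphi=\mathsf Kf(S_1,\ldots,S_d)$. This is the integral of $f$ against a signed measure of total mass one. The measure is carried by points $s$ with $q_i(s_i)\ge\xi_i$ for all $i$. If $Z(\xi)>u$, then $f=1$ at all such points, so $\varphi=1$.

Finally, the operators $\mathsf K_h$ preserve constants. By Lemma \ref{lem:iso}, applied to one variable at a time, $\mathsf Kf_I(S)$ depends only on $(S_i)_{i\in I}$ and is centered in each of these variables. Its second moment is the term with index $I$ in \eqref{eq:Q}. Hence $\E[\varphi\mid S_i,\,i\in J]$ is the orthogonal sum $\sum_{I\subset J}\mathsf Kf_I(S)$. Since $h_{i,0}=0$, its second moment is $Q_w(x^J)$.
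\end{proof}

\section{Proof of Proposition \ref{prop:round}}\label{sec:round}
For Bernoulli measures, fractional covers by sets of bounded size were rounded in \cite{DKP,Pham} at the price of a lower density. We have to keep the law of $X$ fixed, and we pay in the cost instead. We first replace the given family by one of controlled total mass, using the maximal link argument known from the sunflower problem \cite{ALWZ}. Then we round at random.

Let $\ccF$ be the set in the proposition and $c=c(w)$. We may assume that $w(y)=0$ for $|y|>n$.

\medskip\noindent\emph{Step 1: separating the levels.}
In $V_i$ keep $0$ and the smallest positive element. After keeping $v>0$, keep the smallest $v'$ with $\pi_i(v')<\pi_i(v)/(1+1/n)$, if there is one. Rounding down to the kept levels preserves supports and order, and multiplies each $\pi_i$ by at most $1+1/n$. Replace $V$, $\ccF$ and $w$ by their images under this rounding. A cover of the new $\ccF$ covers the old one, and we still have $Q_w\ge1$ on $\ccF$. Moreover
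\begin{equation}\label{eq:geom}
c(w)\le ec,\qquad\sum_{v'\in V_i,\ v'\ge v}\pi_i(v')\le(n+1)\pi_i(v)\quad\text{for }v\in V_i\setminus\{0\}.
\end{equation}

\medskip\noindent\emph{Step 2: reducing the total mass.}
For $\alpha\ge0$ let
\[
Q^\alpha(x):=\sum_yw(y)\prod_{i\in I(y)}\big(\1_{\{y_i\le x_i\}}+\alpha\pi_i(y_i)\big).
\]
This is non-decreasing in $\alpha$. Expanding the products shows that $Q^\alpha=Q_{w_\alpha}$ for a weight $w_\alpha$ with $c(w_\alpha)\le(1+\alpha)^nc(w)$. Call $x\in V$ \emph{rich} if $|x|\le n$ and $Q^{\alpha(x)}(x)\ge1$, where $\alpha(x)=(n-|x|)/n^2$. All elements of $\ccF$ are rich. Put
\[
\tau:=\frac1{n^2(n+1)},\qquad\mu(x):=\tau^{|x|}\pi(x).
\]
Among the covers of $\ccF$ by rich vectors choose one, $\ccH$, with the least $\sum_{x\in\ccH}\mu(x)$. Write $r\sqsubseteq x$ if $r=x^J$ for some $J$, and let
\[
m(r):=\sum_{x\in\ccH,\ r\sqsubseteq x}\frac{\mu(x)}{\mu(r)}.
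\]
We claim that if $m(r')\le1$ for all $r'\ne r$ with $r\sqsubseteq r'$, then for every $\alpha\ge0$
\begin{equation}\label{eq:avg}
\sum_{x\in\ccH,\ r\sqsubseteq x}\frac{\mu(x)}{\mu(r)}\,Q^\alpha(x)\le\max(1,m(r))\,Q^{\alpha+1/n^2}(r).
\end{equation}
Indeed, $r$ and $x-r$ have disjoint supports, so
\[
Q^\alpha(x)=\sum_yw(y)\sum_{J\subset I(y)}\1_{\{y^J\le x-r\}}\prod_{i\in I(y)\setminus J}\big(\1_{\{y_i\le r_i\}}+\alpha\pi_i(y_i)\big).
\]
Sum the indicator $\1_{\{y^J\le x-r\}}$ over $x$ with the coefficients $\mu(x)/\mu(r)$. The result is $m(r)$ if $J=\emptyset$, and $0$ if $J$ meets $I(r)$. In the remaining case, grouping by $z=x^J$ and using \eqref{eq:geom}, it equals
\[
\sum_{z:\ I(z)=J,\ z\ge y^J}\mu(z)\,m(r+z)\le\big((n+1)\tau\big)^{|J|}\pi(y^J)=\prod_{i\in J}\frac{\pi_i(y_i)}{n^2}.
\]
Summing over $J$ and $y$ proves \eqref{eq:avg}.

Next we show that $m\le1$ everywhere. Otherwise choose $r$ with $m(r)>1$ and $|r|$ maximal, so that \eqref{eq:avg} applies. The vector $r$ is rich. This is clear if $r\in\ccH$. If $r\notin\ccH$, then each $x$ in the sum \eqref{eq:avg} has $|r|<|x|\le n$, so $Q^\alpha(x)\ge1$ for $\alpha=\alpha(r)-1/n^2$. Then \eqref{eq:avg} gives $m(r)\le m(r)Q^{\alpha(r)}(r)$. Now replace all $x\in\ccH$ with $r\sqsubseteq x$ by the single vector $r$. We obtain a cover by rich vectors with a smaller sum of $\mu$, a contradiction.

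Since $Q^{1/n}\ge1$ on $\ccH$ and $1/n+1/n^2\le1$, inequality \eqref{eq:avg} with $r=0$ and $\alpha=1/n$ yields
\begin{equation}\label{eq:mass}
\tau^n\sum_{x\in\ccH}\pi(x)\le\sum_{x\in\ccH}\mu(x)\le Q^1(0)=c(w)\le ec .
\end{equation}

\medskip\noindent\emph{Step 3: random rounding.}
Let $K=n\ln(1/\tau)\le3n^2$. Select each $y\in V$ independently with probability $\min(1,Kw_{1/n}(y))$. The expected cost of the selected vectors is at most $Kc(w_{1/n})\le Ke^2c$. A given $x\in\ccH$ dominates no selected vector with probability at most $\exp(-KQ^{1/n}(x))\le\tau^n$. Add all such $x$ to the selection. The result covers $\ccH$, and therefore $\ccF$. By \eqref{eq:mass} its expected cost is at most $3e^2n^2c+ec\le25n^2c$.\qed

\section*{Glossary}
\begin{itemize}
\item $Z(x)=\sup_{t\in T}\langle t,x\rangle$, $\pi(y)=\P(X\ge y)$, and $\kappa(\ccF)$ is the infimum of the costs of covers of $\ccF$.
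\item Section \ref{sec:exact}: $F(v)=\P(\max_iX_i\ge v)$ and $N(v)=\sum_i\pi_i(v)$ for $v\le1$; $p_W=\pi(\beta\1_W)$, $z_W=Z(\1_W)$, $\Delta_W=(z_W-1)_+$, $s_W=1-1/z_W$.
\item Sections \ref{sec:tail}--\ref{sec:round}: $Q_w(x)=\sum_{y\le x}w(y)$ and $c(w)=\sum_yw(y)\pi(y)$.
\item Section \ref{sec:kernel}: $H(s)=\int_0^sh$, $\lambda_h((0,s])=H(s)/(1+H(s))$, and $q$ is the decreasing quantile function.
\end{itemize}

\end{document}
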